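# The cost of rare-event simulation without an importance function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Garnier sought a rare-event method that needs no guess from the user and never modifies the simulator. We determine the worst-case cost of such a method, for Markov chains with $n$ steps on arbitrary state spaces. Under a Gärtner–Ellis condition, one universal algorithm estimates exponentially small probabilities, and samples the conditioned paths, at cost $e^{o(n)}$. If the conditional Laplace transforms have no zeros near the relevant real interval, the cost falls to $n^{O(\log\log n)}$. We prove a matching lower bound $n^{\Omega(\log\log n)}$, valid even for algorithms that may choose the random inputs of the simulator. A first-order phase transition can force exponential cost.

## 1. The problem and the results

Del Moral and Garnier [8] wanted a scheme that does not twist the input distribution and "does not require any operation of the user". Their particle method achieves the first aim. It still needs selection potentials, that is, an importance function, and this choice is now regarded as the main bottleneck of such methods [5]. We ask when the choice can be eliminated, and at what cost.

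### 1.1 The model

Let $X_0=x_0,X_1,\dots,X_n$ be a Markov chain on arbitrary measurable spaces, with $n\ge3$. A state includes its time index. The observable is $V=V(X_n)\in[-n,n]$. Path functionals are covered by taking the path as the state. Put
$$Z_x(z)=\mathbb E_x e^{zV},\qquad f_x(\theta)=\log Z_x(\theta).$$
We omit the index when $x=x_0$. Let $d\mathbb P^\theta=e^{\theta V-f(\theta)}d\mathbb P$ and $m(\theta)=\mathbb E^\theta V=f'(\theta)$. Fix $\Lambda>0$.

A **blind algorithm** stores $x_0$ and the states it has generated. A **call** applies one true transition, with fresh randomness, to a stored state. The algorithm reads $V$ at states of time $n$ and observes nothing else. Its **cost** is the maximal number of calls.

Given $\varepsilon\in(0,1)$, we consider two problems.

- **Tilting problem.** Output an unbiased estimate of $Z(\Lambda)$ with relative variance at most $\varepsilon^2$. Also output a path whose law is within $\varepsilon$ of $\mathbb P^\Lambda$ in total variation.
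- **Tail problem.** Given $a\in[-n,n]$, do the same for $p=\mathbb P(V\ge a)$ and $\mathbb P(\,\cdot\mid V\ge a)$.

Cloning cannot help if the whole rare event happens in one step. We therefore assume throughout that, if $Y$ is the random successor of any state $x$,
$$\mathbb E_x\big[Z_Y(\theta)^2\big]\le n\,Z_x(\theta)^2\qquad(0\le\theta\le\Lambda).\tag{S}$$
This is automatic when every possible transition has probability at least $1/n$, since then $Z_Y\le nZ_x$. In particular it holds if each step consumes one random bit.

We use three hypotheses, each expressing an absence of phase transitions. The first concerns a sequence of chains indexed by $n$.

- **(GE)** (Gärtner–Ellis.) For every sequence of states $x_n$, every subsequential limit of $f_{x_n}/n$ is differentiable at each point of $(0,\Lambda]$.
- **(C$_k$)** For fixed $k\ge2$ and $B>0$, we have $|f_x^{(k)}|\le Bn$ on $[0,\Lambda]$ for all $x$.
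- **(LY)** (Lee–Yang.) For fixed $\delta\in(0,1]$, we have $Z_x(z)\ne0$ for all $x$ whenever $\operatorname{dist}(z,[0,\Lambda])<\delta$.

Implied constants depend only on $\Lambda,k,B,\delta$. They never depend on the state space.

### 1.2 Results

**Theorem 1 (algorithms).**

(a) For every $\gamma>0$ there is a blind algorithm of cost $O_\gamma(e^{\gamma n}\varepsilon^{-3})$ with the following property. For every sequence of chains satisfying (GE), every $\kappa>0$ and all large $n$, it solves the tilting problem, and it solves the tail problem for all $a\le m(\Lambda)-\kappa n$.

(b) Under (C$_k$), a blind algorithm solves the tilting problem at cost $\exp(O(n^{1/k}\log n))\,\varepsilon^{-3}$.

(c) Under (LY), a blind algorithm solves the tilting problem, and the tail problem for all $a\le m(\Lambda)-\log n$, at cost $n^{O(\log\log n)}\varepsilon^{-3}$.

The estimators remain unbiased when the hypotheses fail. When $p=e^{-\Theta(n)}$, part (a) is asymptotic efficiency: the product of cost and relative variance has arbitrarily small exponential rate.

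**Theorem 2 (optimality).** Let $\Lambda=1$. Estimating $Z(1)$ within a factor $2$ with probability $3/4$ requires worst-case cost:

(a) $e^{\Omega(n)}$ under (S) alone, and $e^{\Omega(b_n)}$ under (GE), for any prescribed $b_n\to\infty$ with $b_n=o(n)$;

(b) $\exp(\Omega(n^{1/k}))$ under (C$_k$);

(c) $n^{\Omega(\log\log n)}$ under (LY) with $\delta=1$.

The bounds $e^{\Omega(n)}$ and $n^{\Omega(\log\log n)}$ also hold for estimating $p$, at thresholds allowed in Theorem 1(a) and 1(c) respectively. All the bounds hold even if the chain is a sequence of uniform random inputs and the algorithm may evaluate $V$ at inputs of its choice.

For the tilting problem this gives the following classification.

| Regularity of the functions $f_x$ | Logarithm of the optimal cost |
|---|---|
| first-order transitions allowed | $\Theta(n)$ |
| (GE) | $o(n)$ |
| (C$_k$) | $n^{1/k}$, up to a factor $O(\log n)$ |
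| (LY) | $\Theta(\log n\,\log\log n)$ |

The upper bound in the first row is plain Monte Carlo. The last row also has a consequence for approximate counting.

**Corollary 3.** Let $H:\{0,1\}^n\to[-n,n]$. Suppose that for every prefix, the sum of $e^{zH}$ over its completions has no zero at distance less than $\delta$ from $[0,1]$. Then $n^{O(\log\log n)}\varepsilon^{-3}$ evaluations of $H$ suffice to approximate $\sum e^{H}$ and to sample the Gibbs measure, with accuracy $\varepsilon$. The order $\log\log n$ of the exponent is optimal.

These are complexity results. The constants in the exponents are large, and I make no claim of practical efficiency. The hypotheses concern all starting states; Section 5 verifies them for some high-dimensional models.

### 1.3 Previous results

Existing efficiency theorems rely on information about the problem or on special structure.

- Exponential twisting is efficient under Gärtner–Ellis conditions [17], but one must be able to simulate the twisted law.
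- Splitting is efficient given a suitable subsolution of a Hamilton–Jacobi equation (Dean–Dupuis [7]).
- Interacting particle methods are efficient with weights that mimic an efficient change of measure [6], in dimension one [3], or under strong mixing conditions [4]. Cérou, Martel and Rousset [5] characterize the importance functions that are weakly efficient for small-noise diffusions.
- Recent non-asymptotic results [10, 20] give polynomial cost on general state spaces, *given* an approximation of $x\mapsto Z_x$.

Iterative schemes for learning the twist exist [11, 15]. I know of no general bound on their total cost, and of no earlier asymptotically efficient blind algorithm for a class such as (GE).

Barvinok's interpolation method [1] needs zero-freeness only at $x_0$, but it needs the first $O(\log n)$ moments. It typically takes time $n^{O(\log n)}$, and polynomial versions use graph structure [16, 19]. Corollary 3 uses zero-freeness for all prefixes and no other structure.

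**Ideas used.** Our algorithm nests Del Moral–Garnier particle systems. A rough importance function at small tilts yields very accurate values of $f_x$ at those tilts. Extrapolation converts this accuracy into a rough importance function at larger tilts, and we repeat.

The improvement of rough estimates by sampling goes back to Sinclair and Jerrum [18]. Re-estimating weights along an annealing path appears in [12], and nested particle filters appear in [14]. Lemma 4 is a standard martingale estimate, and Lemma 7 is essentially due to [13, 9]. Both are proved below for completeness. What is new is the recursion with its cost analysis, and the lower bound of Section 4.2.

## 2. Nested particle systems

An **$(r,D)$-scorer** is a blind procedure that, given a stored state $x$ and $\theta\in[0,r]$, returns a number within $D$ of $f_x(\theta)$ with probability at least $3/4$. The constant $0$ is an $(r,rn)$-scorer. We count every cost as at least $1$.

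**Lemma 4.** Suppose we have an $(r,D)$-scorer of cost $T$, with $r\le\Lambda$. Given $x$, $\theta\in[0,r]$ and $\eta\in(0,1)$, we can produce a random finite measure $\widehat Z$ on simulated paths from $x$ such that
$$\mathbb E\,\widehat Z(\varphi)=\mathbb E_x[\varphi e^{\theta V}],\qquad \operatorname{Var}\widehat Z(\varphi)\le\eta^2Z_x(\theta)^2$$
for every path functional $0\le\varphi\le1$. The cost is $T(ne^D)^{O(1)}\eta^{-3}$.

*Proof.* Let $x$ have time $s<n$; the case $s=n$ is trivial. Each particle $y$ carries a number $h(y)>0$. We set $h(x)=1$, and $h=e^{\theta V}$ at time $n$. At other times $\log h(y)$ is the median of $\nu$ runs of the scorer, clipped to $[-\Lambda n,\Lambda n]$.

Generation $s$ is the single particle $x$. To form generation $t+1$, repeat the following independently $N$ times. Select a parent from generation $t$ with probability proportional to its weight. Call the simulator on it, and give the child the weight $h(\text{child})/h(\text{parent})$.

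Let $\bar G_t$ be the mean weight and $w_t^i$ the normalized weights in generation $t$. Put $\Gamma_t=h(x)\prod_{s<u\le t}\bar G_u$. Identifying particles with their ancestral paths, define
$$\widehat Z(\varphi)=\Gamma_n\sum_iw_n^i\varphi(y_n^i).$$
This does not depend on the value of $h(x)$, so in the analysis we may take $h(x)=Z_x(\theta)$.

Let $Z^\varphi(y)$ be the conditional expectation of $\varphi e^{\theta V}$ given the path $y$, and set
$$M_t(\varphi)=\Gamma_t\sum_iw_t^i\,\frac{Z^\varphi(y_t^i)}{h(y_t^i)}.$$
Then $M_s(\varphi)=\mathbb E_x[\varphi e^{\theta V}]$ and $M_n(\varphi)=\widehat Z(\varphi)$. Moreover
$$M_{t+1}(\varphi)=\frac1N\sum_i\Gamma_t\,\frac{Z^\varphi(y^i_{t+1})}{h(\text{parent of }y^i_{t+1})}.$$
Given the past, this is an average of $N$ independent terms with mean $M_t(\varphi)$. This proves unbiasedness, whatever the scores are.

First consider an idealized run in which each $\log h(y)$ is projected onto $[f_y(\theta)-D,f_y(\theta)+D]$. By (S), each of the $N$ terms has conditional second moment at most $ne^{2D}\Gamma_t^2$. Also $\Gamma_t\le e^DM_t(1)$. With $\alpha=ne^{4D}/N$ we obtain
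$$\mathbb E\big(M_{t+1}(\varphi)-M_t(\varphi)\big)^2\le\alpha\,\mathbb EM_t(1)^2 .$$
Taking $\varphi=1$ gives $\mathbb EM_t(1)^2\le(1+\alpha)^{t-s}Z_x^2$. Summing over $t$,
$$\operatorname{Var}\widehat Z(\varphi)\le\big((1+\alpha)^n-1\big)Z_x^2\le\tfrac12\eta^2Z_x^2\qquad\text{for }N=\lceil4n^2e^{4D}\eta^{-2}\rceil .$$

By Hoeffding's inequality, the real and idealized runs differ with probability at most $nNe^{-\nu/8}$. In the real run $0\le\widehat Z(\varphi)\le e^{2\Lambda n^2}$, while $Z_x\ge e^{-\Lambda n}$. So a choice $\nu=O(n^2+\log(N/\eta))$ makes this event contribute at most $\frac12\eta^2Z_x^2$ to the variance. The cost is at most $nN(1+\nu T)$. ∎

**Lemma 5 (one stage).** Suppose we have an $(r,D)$-scorer of cost $T$, and let $A\ge1$. Suppose that for each $\theta\in(r,r']$ we know at most $A$ nodes $u_i\in[0,r]$ and coefficients $c_i$ such that
$$\sum_i|c_i|\le A,\qquad\Big|f_x(\theta)-\sum_ic_if_x(u_i)\Big|\le D'\quad\text{for all }x.$$
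Then there is an $(r',D'+1)$-scorer of cost $T(nAe^D)^{O(1)}$.

*Proof.* For $\theta\le r$, use the single node $\theta$ with coefficient $1$. Estimate each $Z_x(u_i)$ by Lemma 4 with $\eta=1/(4A^2)$. By Chebyshev's inequality, with probability at least $3/4$ all relative errors are at most $1/(2A)$. The logarithms are then accurate to $1/A$. Return their linear combination with coefficients $c_i$. ∎

The new error $D'+1$ does not depend on the old error $D$. Errors therefore do not accumulate over the stages.

**Lemma 6.** Given a $(\Lambda,D)$-scorer of cost $T$, the tilting problem can be solved at cost $T(ne^D)^{O(1)}\varepsilon^{-3}$. If moreover
$$p\ge W^{-1}\min_{0\le\theta\le\Lambda}e^{f(\theta)-\theta a}\tag{1}$$
for a known $W\ge1$, then the tail problem can be solved at cost $T(nWe^D)^{O(1)}\varepsilon^{-3}$.

*Proof.* We begin with the tail problem. On $[0,\Lambda]$ the function $f(\theta)-\theta a$ is $2n$-Lipschitz and bounded in absolute value by $2\Lambda n$. Minimize it over a grid of mesh $1/n$, using medians of $O(n)$ scores. Except with probability $e^{-8\Lambda n}$, the chosen $\theta$ attains the minimum up to $2+2D$.

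Apply Lemma 4 at this $\theta$. For a set $F$ of paths put
$$\widehat p(F)=e^{-\theta a}\,\widehat Z\big(\mathbf 1_F\mathbf 1_{V\ge a}e^{-\theta(V-a)}\big),$$
and let $\widehat p$ be the total mass. Given $\theta$, the mean of $\widehat p(F)$ is $\mathbb P(F,V\ge a)$, and the variance of $\widehat p$ is at most $\eta^2e^{2(f(\theta)-\theta a)}$. Hence
$$\operatorname{Var}\widehat p\le\eta^2(e^{4+4D}+1)W^2p^2 .$$
Choose $\eta$ to make the right side equal to $\varepsilon^2p^2$.

Output a path drawn from $\mu=\widehat p(\cdot)/\widehat p$, with $\mu$ arbitrary if $\widehat p=0$. Then
$$\big|\mathbb E\mu(F)-\mathbb P(F\mid V\ge a)\big|=\big|\mathbb E[\mu(F)(1-\widehat p/p)]\big|\le\varepsilon .$$
For the tilting problem, apply the last argument to $\widehat Z$ itself, with $\theta=\Lambda$ and $\eta=\varepsilon$. ∎

To verify (1) we use the identity
$$p=e^{f(\theta)-\theta a}\;\mathbb E^\theta\big[e^{-\theta(V-a)};\,V\ge a\big].\tag{2}$$

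## 3. Proof of Theorem 1

In each construction the last stage is cut off at $\Lambda$.

### 3.1 Part (a)

Fix a small $r\in(0,\Lambda)$ and put $\Delta=n^{-1/2}$. We claim that
$$\sup\big\{|f_x'(\theta)-f_x'(\theta')| :\ x,\ \ \theta,\theta'\in[r/2,\Lambda],\ |\theta-\theta'|\le2\Delta\big\}=o(n).\tag{3}$$
Suppose not, and take a violating sequence $x_n,\theta_n,\theta_n'$. The functions $f_{x_n}/n$ are convex, $1$-Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly, and $\theta_n,\theta_n'$ converge to a common point of $[r/2,\Lambda]$. Limits of the derivatives give two distinct subgradients of the limit function at that point. This contradicts (GE).

Start from the constant $(r,rn)$-scorer. Extend the range by $\Delta$ at each stage, approximating $f_x(\theta)$ by $2f_x(\theta-\Delta)-f_x(\theta-2\Delta)$. By (3), for large $n$ the error is at most $rn\Delta=r\sqrt n$. After at most $\lceil\Lambda\sqrt n\rceil$ applications of Lemma 5 we have a $(\Lambda,r\sqrt n+1)$-scorer. The logarithm of its cost is
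$$O\big(rn+\sqrt n\,(r\sqrt n+\log n)\big)=O(rn)+o(n).$$

It remains to prove (1) with $W=e^{O(rn)}$. Let $r'=\min(r,\kappa)$. Take $\theta=0$ if $m(0)\ge a+r'n$. Otherwise take $\theta\le\Lambda$ with $m(\theta)=a+r'n$.

Suppose $\theta\le r$. Since $\mathbb E^\theta(V-a)\ge r'n$ and $V-a\le2n$, we have $\mathbb P^\theta(V\ge a)\ge r'/2$. The expectation in (2) is thus at least $(r'/2)e^{-2rn}$.

Suppose $\theta>r$. We have $(V-m(\theta))/n\to0$ in $\mathbb P^\theta$-probability, uniformly for $\theta\in[r,\Lambda]$. To see this, pass to a subsequence with $\theta_n\to\theta_*$ and $f/n\to g$. The normalized log-Laplace transform of $V$ under $\mathbb P^{\theta_n}$ tends to $g(\theta_*+\cdot)-g(\theta_*)$, which is differentiable at $0$. Chernoff's bound gives $V/n\to g'(\theta_*)$ in probability, and the means converge by boundedness. So for large $n$ the expectation in (2) is at least $\frac12e^{-2\Lambda rn}$.

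Now apply Lemma 6, with $r$ a small multiple of $\gamma$. ∎

### 3.2 Part (b)

Start from the constant $(1/n,1)$-scorer. Pass from $r$ to $r+\Delta$, where $\Delta=\min(r/k,n^{-1/k})$, using the finite-difference bound
$$\Big|\sum_{i=0}^k(-1)^i\binom ki f_x(\theta-i\Delta)\Big|\le Bn\Delta^k\le B .$$
For $\theta\in(r,r+\Delta]$ and $1\le i\le k$, the nodes $\theta-i\Delta$ lie in $[0,r]$. So Lemma 5 applies with $A=2^k$ and $D'=B$. There are $O(n^{1/k})$ stages, and each multiplies the cost by $n^{O(1)}$. Lemma 6 concludes the proof. ∎

### 3.3 Part (c): the scorer

Put $R=\delta/2$. For $r\in[0,\Lambda]$, the function $f_x$ extends holomorphically to $|z-r|<\delta$. There $\operatorname{Re}f_x(z)\le f_x(r)+n$, because $|V|\le n$. The Borel–Carathéodory inequality gives
$$|f_x(z)-f_x(r)|\le2n\qquad(|z-r|\le R).\tag{4}$$

Suppose we have an $(r,2)$-scorer with $r\ge1/n$. Set
$$s=\min\big(R/8,\sqrt{rR}\big),\qquad w=\min(r,s),\qquad q=\frac{4s}R\le\frac12,\qquad k=\Big\lfloor\frac{\log4n}{\log(1/q)}\Big\rfloor .$$
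Here $k\ge1$, since $1/q\le\max(2,\sqrt n)$. For $\theta\in(r,r+s]$ use Lagrange interpolation at the nodes $u_i=r-iw/k$, $0\le i\le k$. The next two estimates are classical; see also [19].

Apply Hermite's contour formula to $f_x-f_x(r)$ on the circle $|z-r|=R$. By (4), the interpolation error is at most
$$2n\,\frac R{R-s}\Big(\frac{2s}{R-s}\Big)^{k+1}\le4nq^{k+1}\le1 .$$
Since $s^2\le rR$, we have $s/w\le R/s=4/q$. The Lagrange coefficients therefore satisfy
$$\sum_i|c_i|\le\Big(\frac{2sk}w\Big)^k\sum_{i=0}^k\frac1{i!\,(k-i)!}\le\Big(\frac{4es}w\Big)^k\le\Big(\frac{64}q\Big)^k\le q^{-7k}\le(4n)^7 .$$
Lemma 5 gives an $(r+s,2)$-scorer, at $n^{O(1)}$ times the previous cost.

Start from $r=1/n$. Each stage replaces $r/R$ by at least $\min(1/8,\sqrt{r/R})$. So $r\ge R/8$ after $\lceil\log_2\log_2n\rceil$ stages, and each later stage adds $R/8$. We obtain a $(\Lambda,2)$-scorer of cost $n^{O(\log\log n)}$.

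For fixed $\alpha>0$, boundedly many stages reach $r=n^{-\alpha}$. Tilts in the moderate-deviation range therefore have polynomial cost.

### 3.4 Part (c): tail probabilities

**Lemma 7.** Assume (LY). If $\theta\in[0,\Lambda]$ and $\sigma^2=\operatorname{Var}^\theta V\ge1$, then
$$\sup_t\big|\mathbb P^\theta(V-m(\theta)\le\sigma t)-\Phi(t)\big|\le C_1\frac{\log n}\sigma ,$$
where $\Phi$ is the standard normal distribution function.

*Proof.* Let $g(z)=f(\theta+z)-f(\theta)$ and $u(x,y)=\operatorname{Re}g(x+iy)$. Since $e^g$ is a Laplace transform, $u(x,y)\le u(x,0)$.

For $0<b\le R/8$, consider $v(x,y)=u(x,b-y)-u(x,b+y)$ on the rectangle $|x|\le R/2$, $0\le y\le b$. It is harmonic, vanishes on $y=0$, and is nonnegative on $y=b$. By (4) and Cauchy's estimate, $v\ge-Cny$. Hence the harmonic function
$$v(x,y)+Cnb\,\sin\frac{\pi y}{2b}\;\frac{\cosh(\pi x/2b)}{\cosh(\pi R/4b)}$$
is nonnegative on the boundary, and so on the whole rectangle. It vanishes on $y=0$, so its $y$-derivative there is nonnegative. As $\partial_yv(x,0)=2\operatorname{Im}g'(x+ib)$, we get
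$$\operatorname{Im}g'(x+ib)\ge-C'ne^{-\pi R/(8b)}\ge-b$$
for $|x|\le R/4$ and $b\le\rho:=c/\log n$, where $c>0$ is a small constant.

The function $g'(z)+z=\sum_jF_jz^j$ has real coefficients. We have shown that $\sum_{j\ge1}F_j\rho^j\sin jt\ge0$ on $[0,\pi]$. Integrating against $\sin jt$ and using $|\sin jt|\le j\sin t$ gives $|F_j|\rho^j\le jF_1\rho$. Here $F_1=\sigma^2+1\le2\sigma^2$. Therefore
$$\big|g(z)-m(\theta)z-\tfrac12\sigma^2z^2\big|\le4\sigma^2|z|^3/\rho\qquad(|z|\le\rho/2).$$
For real $|t|\le\rho/16$ it follows that
$$\big|\mathbb E^\theta e^{it(V-m(\theta))}-e^{-\sigma^2t^2/2}\big|\le4\sigma^2|t|^3\rho^{-1}e^{-\sigma^2t^2/4}.$$
Esseen's smoothing inequality now gives the bound $O(1/(\sigma\rho))$. ∎

We now prove (1) with $W=n^{O(1)}$. Write $\ell=\log n$. If $m(0)\ge a+\ell$, then $p\ge\ell/(2n)$ and we are done. Otherwise choose $\theta\le\Lambda$ with $m(\theta)=a+\ell$. Put $U=V-a$, $C_2=10C_1+5$ and $w=2(1+C_2^2)\ell$.

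- If $\sigma>C_2\ell$, Lemma 7 gives $\mathbb P^\theta(\ell<U\le\ell+C_2\ell)\ge(C_2/5-2C_1)\ell/\sigma\ge1/n$.
- If $\sigma\le C_2\ell$, then $\ell=\mathbb E^\theta U\le w\,\mathbb P^\theta(0\le U\le w)+\mathbb E^\theta U^2/w$, and the last term is at most $\ell/2$.

In both cases $\mathbb P^\theta(0\le U\le w)\ge c/n$. The expectation in (2) is thus at least $ce^{-\Lambda w}/n=n^{-O(1)}$. Lemma 6 completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

In each case we construct two chains whose target quantities differ by a factor greater than $4$. We then show that, below the stated cost, the output laws of a blind algorithm on the two chains are $o(1)$ apart in total variation. Short chains are padded with idle steps.

### 4.1 Parts (a) and (b)

Let $b\le n$, and let $\xi_1,\dots,\xi_b$ be fair signs, drawn one per step. Put
$$V=(\xi_1+\dots+\xi_b-cb)^+,\qquad c\in\{1/5,1/4\}.$$
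Condition (S) holds. The value $Z(1)$ is within $1$ of $e^{-cb}(\cosh1)^b$, and $\log\cosh1>2/5$. So the two values of $Z(1)$ differ by a factor $e^{\Omega(b)}$.

Fix the coins of an algorithm of cost $Q$, and consider the run in which every answer is $0$. This run creates a fixed tree with at most $Q$ leaves. Each leaf has $V\neq0$ with probability at most $e^{-b/50}$. So on either chain, the actual run equals this one except with probability $Qe^{-b/50}$.

Take $b=n$ for the first bound. In this case $m(1)\ge f(1)\ge0.15n$, and by Cramér's theorem the two values of $\mathbb P(V\ge1)$ also differ exponentially. Taking $b=b_n=o(n)$ gives (GE), since $f_x/n\to0$. Finally, $f_x^{(k)}$ is a cumulant of a variable in $[0,b]$, so it is $O(b^k)$. Hence (C$_k$) holds when $b$ is a small multiple of $n^{1/k}$.

### 4.2 Part (c)

We use a cascade of random walks in which the endpoint of each walk sets the *variance* of the next. Each level hides its input by a polynomial factor, and these factors multiply. Each level roughly squares the effective tilt, so the input still affects $Z(1)$ after $\log\log n$ levels.

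**The chains.** Let $n$ be large, and put
$$K=\lfloor n^{1/26}\rfloor,\qquad J=\lfloor\log_2\log K\rfloor,\qquad L_j=4K^{25}2^{J-j}\quad(0\le j\le J).$$
Thus $L_{j-1}=2L_j$ and $L_0\le K^{26}\le n$. *Increments* are independent variables equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

For integers $u\in[0,L_j]$ define a chain $\mathcal C_j(u)$ recursively. The chain $\mathcal C_0(u)$ makes one step and outputs $V=u$. For $j\ge1$, the chain $\mathcal C_j(u)$ draws $L_j$ increments, one per step. It then continues as $\mathcal C_{j-1}(Y^u)$, where
$$Y^u=L_j+(\text{sum of the last }u\text{ increments})\in[0,L_{j-1}].$$
The chain $\mathcal C_J(u)$ has at most $n$ steps, and $0\le V\le n$.

Let $\psi(z)=2\log\cosh(z/2)$ be the log-Laplace transform of an increment. Let $\psi_j$ be its $j$-th iterate, with $\psi_0(z)=z$. The product formula for $\cosh$ gives
$$|\psi(z)|\le-2\log\cos1<\pi/2\qquad(|z|\le2).\tag{5}$$
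So all iterates are defined on this disc. By induction, the chain $\mathcal C_J(u)$ has log-Laplace transform
$$f_u(z)=u\,\psi_J(z)+\sum_{i=1}^JL_i\,\psi_{i-1}(z).\tag{6}$$
Likewise every $Z_x$ is the exponential of a linear combination of the $\psi_i$. Hence (LY) holds with $\Lambda=\delta=1$. Each one-step ratio $Z_Y(\theta)/Z_x(\theta)$ has the form $e^{w\xi}/\mathbb Ee^{w\xi}$ with $0\le w\le1$. It is at most $e$, so (S) holds.

**The targets differ.** Take $u=L_J/2$ and $u'=u+K^{12}$. Since $\psi(\theta)\ge\theta^2/5$ on $[0,1]$, we have $\psi_J(1/2)\ge10^{-2^J}\ge K^{-3}$. So
$$f_{u'}(\theta)-f_u(\theta)\ge K^9\qquad(1/2\le\theta\le1).\tag{7}$$

For the tails, let $\mu=f_{u'}'(1/2)$. Markov's inequality gives $\mathbb P_{u'}^{1/2}(V\le\mu+1)\ge1/(n+1)$. So some integer $a\in[0,\mu+1]$ has $\mathbb P_{u'}^{1/2}(V=a)\ge(n+1)^{-2}$. By (2) and (7),
$$\frac{\mathbb P_{u'}(V\ge a)}{\mathbb P_u(V\ge a)}\ge\frac{e^{K^9}}{(n+1)^2}.$$
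This threshold is allowed for both chains. Indeed, on $[0,1]$ each $\psi_i$ is convex with $0\le\psi_i'\le1$, and $\psi'(1)-\psi'(1/2)>1/5$. By (6), both chains have $m(1)\ge\mu-K^{12}+L_2/5\ge a+\log n$.

**One level hides its input.** Call $u$ *$j$-typical* if $|u-L_j/2|\le3K^{14}$. The two inputs chosen above are $J$-typical.

Fix $j\ge1$ and write $L=L_j$. Let $\mathcal T$ be a finite rooted tree of depth at most $L$, with independent increments on its edges. Each vertex $v$ of depth $L$ has values $Y_v^u$, computed along its ancestral path. Call $\mathcal T$ *regular* if, for every $s$, each downward path of $s$ edges has sum at most $K\sqrt s$ in absolute value. Note that $K\sqrt L\le K^{14}$.

**Lemma 8.** Let $u$ be $j$-typical. Let $O$ be a set of at most $K$ vertices of depth $L$, and let $y_v$, $v\in O$, be integers. Put $\lambda_O=1-1/K$ if $O\ne\emptyset$, and $\lambda_\emptyset=1$. Then
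$$\mathbb P\big(Y^u_v=y_v\text{ on }O,\ \text{every }Y_v^u\text{ is }(j-1)\text{-typical}\big)\ \ge\ \lambda_O\,\mathbb P\big(Y_v^{L/2}=y_v\text{ on }O,\ \mathcal T\text{ regular}\big).$$

*Proof.* Regularity implies that every $Y^u_v$ is typical, which settles the case $O=\emptyset$.

Otherwise let $\ell=L/(4K)$, so that $K^{24}\le\ell\le K^{25}/4$. Divide the depths $[3L/4,L)$ into $K$ half-open windows of length $\ell$. The subtree spanned by the root and $O$ has at most $K-1$ branching vertices, so some window contains none. The subtree crosses this window along at most $K$ vertex-disjoint paths $\pi$, each with $\ell$ edges.

Condition on all increments off these paths. We may assume that the event on the right has positive conditional probability. This event forces the sum along each $\pi$ to equal some value $s_\pi$ with $|s_\pi|\le K\sqrt\ell$. Its conditional probability is therefore at most $\prod_\pi\beta(s_\pi)$, where $\beta(s)=4^{-\ell}\binom{2\ell}{\ell+s}$.

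For $v$ below $\pi$ we have $Y_v^u=Y_v^{L/2}+d_\pi$. Here $\pm d_\pi$ is a sum of at most $3K^{14}$ consecutive increments above the window. The conditioned increments are compatible with regularity, so $|d_\pi|\le2K^8$.

Suppose each $\pi$ has sum $s_\pi-d_\pi$, and all its initial partial sums are at most $K^{14}$ in absolute value. Then $Y_v^u=y_v$ on $O$. For any $v$ of depth $L$, its last $u$ edges consist of at most one initial piece of some $\pi$ and at most two paths of conditioned edges. So $|Y_v^u-L|\le3K^{14}$, and the event on the left holds. By Hoeffding's inequality for the partial sums, its conditional probability is at least
$$\prod_\pi\big(\beta(s_\pi-d_\pi)-2\ell e^{-2K^3}\big)^+.$$

For $|s|\le2K\sqrt\ell$ we have
$$\frac{\beta(s+1)}{\beta(s)}=\frac{\ell-s}{\ell+s+1}=1+O(K/\sqrt\ell).$$
Since $K/\sqrt\ell\le K^{-11}$, this gives $\beta(s_\pi-d_\pi)=(1+O(K^{-3}))\beta(s_\pi)$. It also gives $\beta(s_\pi)\ge e^{-O(K^2)}$. The product is therefore at least $(1-O(K^{-2}))\prod_\pi\beta(s_\pi)$. ∎

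**The levels multiply.** A *transcript* $\tau$ is a sequence of calls together with their answers. Each call names a vertex of the tree built so far. Its answer is $V$ if the new vertex is terminal, and is empty otherwise. Let $P_{j,u}(\tau)$ be the probability that in $\mathcal C_j(u)$ these calls receive these answers.

An *imitator* is a randomized procedure that answers calls without knowing $u$, and that may abort. Let $I(\tau)$ be the probability that it gives the answers of $\tau$ to the calls of $\tau$ without aborting.

**Lemma 9.** For $0\le j\le J$ there is an imitator $I_j$ such that:

(i) $I_j(\tau)\le P_{j,u}(\tau)$ for every $\tau$ and every $j$-typical $u$;

(ii) against any randomized adaptive strategy making $Q\le e^K$ calls, it aborts with probability at most $(3/K)^j\,\mathbb EQ$.

Here $Q$ may be random, and it includes the call at which the abort occurs.

*Proof.* The imitator $I_0$ aborts at the first call. Suppose $I_{j-1}$ has been constructed.

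For $(j-1)$-typical $y$, put $D_y=P_{j-1,y}-I_{j-1}\ge0$. Someone who knows $y$ can take over from $I_{j-1}$ at the call where it aborts. After transcript $\tau$ and call $c$, they give the answer $\alpha$ with probability proportional to $D_y(\tau c\alpha)$. The probability of producing $\tau$ with a takeover is then exactly $D_y(\tau)$. This follows by induction on the length of $\tau$, because the mass to be distributed at call $c$ is
$$D_y(\tau)+I_{j-1}(\tau)-\sum_\alpha I_{j-1}(\tau c\alpha)=\sum_\alpha D_y(\tau c\alpha).$$

Write $L=L_j$, and define $I_j$ as follows.

1. It privately draws increments on the tree $\mathcal T$ of the first $L$ steps, as the edges are created. It aborts if $\mathcal T$ ceases to be regular.
2. Each vertex $v$ of depth $L$ gets an independent copy of $I_{j-1}$, which answers the calls at $v$ and its descendants.
3. If this copy aborts, we say that $v$ is *opened*. At the first opening, $I_j$ aborts with probability $1/K$. At the $(K+1)$-st opening it aborts surely. If it does not abort, it takes over below $v$ with $y=Y_v^{L/2}$, which is typical by regularity.

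*Proof of (i).* The calls of $\tau$ determine $\mathcal T$. Let $\tau_v$ be the part of $\tau$ at and below $v$. Summing over the set $O$ of opened vertices,
$$I_j(\tau)=\sum_{|O|\le K}\lambda_O\prod_{v\notin O}I_{j-1}(\tau_v)\ \mathbb E\Big[\mathbf 1_{\mathcal T\text{ regular}}\prod_{v\in O}D_{Y_v^{L/2}}(\tau_v)\Big].$$
On the other hand, $P_{j,u}(\tau)=\mathbb E\prod_vP_{j-1,Y_v^u}(\tau_v)$. Restrict this expectation to typical values and expand $P=I+D$:
$$P_{j,u}(\tau)\ge\sum_O\prod_{v\notin O}I_{j-1}(\tau_v)\ \mathbb E\Big[\mathbf 1_{\text{all }Y_v^u\text{ typical}}\prod_{v\in O}D_{Y_v^u}(\tau_v)\Big].$$
Lemma 8 compares the two sums term by term.

*Proof of (ii).* Put $\epsilon=(3/K)^{j-1}$. Label the children of each vertex $1,2,\dots$ in order of creation. For each possible vertex $v$ of depth $L$, everything outside its copy of $I_{j-1}$ acts on that copy as a randomized strategy. So $v$ is opened with probability at most $\epsilon$ times the expected number of calls passed to its copy.

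Summing over $v$, the number $H$ of openings satisfies $\mathbb EH\le\epsilon\,\mathbb EQ$. Rule 3 therefore causes an abort with probability at most
$$\mathbb P(H\ge1)/K+\mathbb P(H>K)\le2\epsilon\,\mathbb EQ/K .$$

For rule 1, draw the increments in advance on the infinite labelled tree, and fix all other randomness. Until the abort, the growth of $\mathcal T$ is determined by the at most $K$ values $y$ read at openings. So $\mathcal T$ is contained in one of at most $(L_0+1)^K$ fixed trees, each with at most $e^K$ edges. By Hoeffding's inequality, one of these trees is irregular with probability at most
$$(L_0+1)^K\cdot e^K\cdot L\cdot2e^{-K^2/2}\le e^{-K}\le\epsilon/K .$$
Whether any call is made at all depends only on the fixed randomness. So rule 1 causes an abort with probability at most $(\epsilon/K)\,\mathbb P(Q\ge1)$. The total is at most $3\epsilon\,\mathbb EQ/K$. ∎

Now run an algorithm of cost $Q\le e^K$ on $\mathcal C_J(u)$ and on $\mathcal C_J(u')$. By Lemma 9, the two joint laws of its coins and transcript dominate a common measure of mass at least $1-(3/K)^JQ$. The output laws are therefore within $(3/K)^JQ$ in total variation. Since
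$$(K/3)^J=n^{(1/26-o(1))\log_2\log n},$$
part (c) follows for blind algorithms.

### 4.3 Algorithms that choose the inputs

Each chain above is driven by independent variables $\xi_t$ whose probabilities are multiples of $1/4$. Replace it by the chain $X_t=(w_1,\dots,w_t)$, where the $w_i$ are uniform in $\{0,1\}^{2n}$. For each prefix $(w_1,\dots,w_{t-1})$, choose a table $w_t\mapsto\xi_t$ in which each value has exactly its correct frequency. Choose the tables uniformly and independently, and compute $V$ from the resulting $\xi_t$.

For every choice of tables, the new chain has the same functions $Z_x$ as the old one and satisfies the same hypotheses. An algorithm that evaluates $V$ at $Q$ chosen points involves at most $nQ$ table entries. Replacing these entries by independent ones changes its output law by at most $(nQ)^24^{-n}$, which is $o(1)$ in our range. With independent entries, it is simulated exactly by a blind algorithm of cost $nQ$.

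The factor $n$ does not affect the bound in (c). In Section 4.1 only the number of evaluated leaves matters, so nothing is lost there. This completes the proof of Theorem 2. ∎

*Proof of Corollary 3.* The upper bound is Theorem 1(c) for the chain that reveals one fair bit per step.

For the lower bound, reveal the inputs $w_t$ of the cascade one bit at a time. This gives a function on $\{0,1\}^{2n^2}$, and unused bits can be appended to reach any dimension. At an intermediate state, $Z_x(z)$ is a nonvanishing factor times a convex combination of $e^{-\zeta},1,e^{\zeta}$, where $\zeta$ is $0$ or some $\psi_i(z)$. If $\operatorname{dist}(z,[0,1])<1$, then $|\operatorname{Im}\zeta|<\pi/2$ by (5). The convex combination then has positive real part, so (LY) still holds. ∎

## 5. Examples

**Unique instantons.** Suppose every sequence of starting states has a subsequence along which $V/n$ obeys a large deviation principle with rate $I$. Suppose also that $\theta v-I(v)$ has a unique maximizer for each $\theta\in(0,\Lambda]$. Then (GE) follows from Varadhan's lemma. For small-noise and fluid-limit models this holds when the optimal path of each tilted variational problem is unique. Given (S), Theorem 1(a) is then efficient with no knowledge of that path, of the rate function, or of a subsolution.

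**Currents in exclusion processes.** Place particles on distinct vertices of any finite graph. At step $t$, exchange the contents of a prescribed edge with a prescribed probability. Let $V$ be the net flow into a set $A$ of vertices.

Borcea, Brändén and Liggett [2] proved the following. If a multi-affine polynomial is real stable, so is any convex combination of it with its image under a transposition of two variables. Hence, from any state, the generating polynomial of the final number of particles in $A$ has only real, nonpositive zeros. So $Z_x(z)\ne0$ for $|\operatorname{Im}z|<\pi$.

One exchange changes $V$ by at most $1$, so (S) holds for large $n$. Theorem 1(c) thus applies for every $\Lambda$, uniformly over all graphs.

**Noisy local dynamics.** Let $\xi_t$ have conditional density $g_t$, given the past, with respect to a probability measure $\mu_t$. Let $V=\sum_{t\le n}v_t$ with $|v_t|\le1$. Suppose $g_t$ and $v_t$ depend only on the variables in a set $A_t$, and each $A_t$ meets at most $d\ge1$ of the others. If $|g_t-1|$, $\Lambda$ and $\delta$ are at most $c/d$, for a small absolute constant $c$, then (LY) holds, and so does (S) for large $n$.

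This follows from a standard induction. Put $\beta=1/(2d+1)$ and $F_t=g_te^{zv_t}$, so that $|F_t-1|\le\beta/e$. For an assignment $\omega$ of some of the variables, let $\Xi_\omega(S)$ be the integral of $\prod_{t\in S}F_t$ over the others. We claim that
$$\big|\Xi_\omega(S\cup\{t\})/\Xi_\omega(S)-1\big|\le\beta\qquad(t\notin S).$$

Argue by induction on $|S|$. Let $\omega'$ extend $\omega$ to $A_t$. After the at most $d$ neighbours of $t$ are deleted from $S$, the integrals for $\omega$ and $\omega'$ agree. So
$$|\Xi_{\omega'}(S)/\Xi_\omega(S)|\le\Big(\frac{1+\beta}{1-\beta}\Big)^d\le e.$$
The difference $\Xi_\omega(S\cup\{t\})-\Xi_\omega(S)$ is the average over $\omega'$ of $(F_t-1)\Xi_{\omega'}(S)$, and the claim follows.

The claim gives (LY). Deleting the at most $d+1$ factors that contain a given variable also shows that one-step ratios of $Z$ are bounded, which gives (S).

This class includes high-noise probabilistic cellular automata and high-temperature systematic-scan Glauber dynamics on bounded-degree graphs. The number of sites is arbitrary, and $n$ is the space-time volume.

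## References

1. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
2. J. Borcea, P. Brändén, T. Liggett, Negative dependence and the geometry of polynomials, *J. Amer. Math. Soc.* 22 (2009).
3. Y. Cai, P. Dupuis, Analysis of an interacting particle method for rare event estimation, *Queueing Syst.* 73 (2013).
4. F. Cérou, P. Del Moral, A. Guyader, A nonasymptotic theorem for unnormalized Feynman–Kac particle models, *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011).
5. F. Cérou, S. Martel, M. Rousset, Fluctuations of rare event simulation with Monte Carlo splitting in the small noise asymptotics, arXiv:2212.04750.
6. H. P. Chan, T. L. Lai, A sequential Monte Carlo approach to computing tail probabilities in stochastic models, *Ann. Appl. Probab.* 21 (2011).
7. T. Dean, P. Dupuis, Splitting for rare event simulation: a large deviation approach to design and analysis, *Stochastic Process. Appl.* 119 (2009).
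8. P. Del Moral, J. Garnier, Genealogical particle analysis of rare events, *Ann. Appl. Probab.* 15 (2005).
9. A. Eremenko, A. Fryntov, Stability in the Marcinkiewicz theorem, *J. Math. Phys. Anal. Geom.* 17 (2021).
10. N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. Foster, A. Krishnamurthy, Reject, resample, repeat: understanding parallel reasoning in language model inference, arXiv:2603.07887.
11. J. Heng, A. Bishop, G. Deligiannidis, A. Doucet, Controlled sequential Monte Carlo, *Ann. Statist.* 48 (2020).
12. M. Jerrum, A. Sinclair, E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, *J. ACM* 51 (2004).
13. M. Michelen, J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.
14. C. Naesseth, F. Lindsten, T. Schön, Nested sequential Monte Carlo methods, *ICML* 2015.
15. T. Nemoto, S. Sasa, Computation of large deviation statistics via iterative measurement-and-feedback procedure, *Phys. Rev. Lett.* 112 (2014).
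16. V. Patel, G. Regts, Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials, *SIAM J. Comput.* 46 (2017).
17. J. Sadowsky, J. Bucklew, On large deviations theory and asymptotically efficient Monte Carlo estimation, *IEEE Trans. Inform. Theory* 36 (1990).
18. A. Sinclair, M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, *Inform. and Comput.* 82 (1989).
19. Y. Yin, X. Zhang, Deterministic approximate counting beyond bounded degree, arXiv:2611.41741.
20. Y. Zhu, Y. Lu, On the power of (approximate) reward models for inference-time scaling, arXiv:2602.01381.
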